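# Semiparametric Efficient Fusion of Individual Data and Trained Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose an internal study supplies individual data, while an external study of the same population publishes only a fitted density, a regression curve or a trained neural network. Such a summary is infinite-dimensional and biased, and it often converges more slowly than the parametric rate. We derive the efficiency bound for every stable learner whose output is published with Gaussian noise, with no condition on its bias or rate of convergence. We then determine when the bound can be attained. If the external sample is the smaller one, retraining the learner on internal subsamples attains the bound for every stable learner. If it is the larger one, every stable learner has a slight modification that has the same bound and yet yields no gain for any parameter. A larger external study can therefore be less useful than a smaller one. This also happens for an ordinary summary: the signs of many weak effect estimates reduce the minimax risk for their average if and only if the external sample is less than twice the internal one. The bound is attained at every sample size ratio for a broad class of kernel smoothers, for deep networks trained by gradient descent for a bounded time, and for any stable learner averaged over enough folds.

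*Keywords:* Algorithmic stability; Convolution theorem; Data fusion; Semiparametric efficiency bound; Uncertainty principle.

## 1 Introduction

Suppose an investigator holds $n$ individual records, and another study of $m$ individuals has published a model fitted to its confidential data. The model carries information about those $m$ individuals, and the investigator would like to use it. When the published object is a finite-dimensional estimate, the problem is well understood. Qin (2000) and Chatterjee et al. (2016) treated the estimate as a constraint. Zhang et al. (2020) showed that ignoring its sampling error can reduce efficiency, and they removed this paradox in parametric models. Hu et al. (2022) obtained the semiparametric efficiency bound and an estimator that attains it. They closed by asking how to integrate infinite-dimensional summaries, and named densities, regression curves and trained neural networks.

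Later work has approached this question from two sides. Xu et al. (2026) derived the efficiency bound when two populations share a conditional functional, such as a regression function, but their estimator uses the external individual data. Dai and Shao (2026) used only an external prediction rule, in a multinomial logistic model. They assumed that $m/n\to\infty$ and that the bias of the rule is $o(n^{-1/2})$. Prediction-powered inference (Angelopoulos et al., 2023) allows an arbitrary rule, but it treats the rule as fixed and draws its gain from an unlabeled sample. To our knowledge, no existing theory says how much a biased trained model reveals through its own training sample, or whether that information can be recovered.

In this paper, we answer both questions for stable learners when the two studies sample the same population. We prove a convolution theorem for all regular functions of the internal data and the published model (Theorem 1). The bound depends on the learner only through an operator that describes the influence of one observation. We construct an estimator that runs the learner as a black box on the internal data, and that attains the bound for every stable learner when $n-m\to\infty$ (Theorem 2 and Corollary 1). This condition is essentially sharp. When $(m-n)/m^{1/2}\to\infty$, every stable learner can be slightly modified so that the bound is unchanged but no regular estimator improves on the internal data (Theorem 3). For the signs of many external estimates, we locate a similar transition exactly at $m=2n$ (Theorem 4). Neither transition is visible in the Fisher information, and neither occurs for regular finite-dimensional summaries.

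Several tools are borrowed. Applying one procedure to two samples and using the difference as a control variate goes back to Chen and Chen (2000) and Yang and Ding (2020). Our weights are regularized as for a continuum of moment conditions (Carrasco and Florens, 2000), and our stability condition is in the spirit of Bousquet and Elisseeff (2002). Ritov and Bickel (1990) showed that information bounds need not be attainable. Luo and Barber (2024) proved limits on evaluating a black-box algorithm from a finite sample, and Polyanskiy and Wu (2019) found a threshold for extrapolating species counts to larger samples. The proof of Theorem 3 uses the secret sharing scheme of Shamir (1979), with error correction as in McEliece and Sarwate (1981).

Section 2 reviews the finite-dimensional theory. Section 3 gives the bound and the estimator, and Section 4 gives the two transitions. Section 5 treats kernel smoothers and neural networks, and Section 6 discusses limitations. All proofs are in the Supplementary Material.

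**Notation.** We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of any Hilbert space. For an operator $L$, $\|L\|$ is the operator norm and $L^*$ is the adjoint. The empirical mean of $r$ observations is $\mathbb P_r$, the standard normal distribution function is $\Phi$, and $C$ denotes a constant that may change from line to line.

## 2 The Theory for Finite-dimensional Summary Statistics

Let the internal data $Z_1,\dots,Z_n$ and the external data $W_1,\dots,W_m$ be independent draws from $P$. The external study may use only some components of its observations. Limits are taken as $m\to\infty$, with $n=n(m)$ and $m/n\to\rho\in(0,\infty)$. The parameter of interest is a real functional $\tau=\tau(P)$. Call $h$ a *score* if it is bounded with $P$-mean zero, and let $P_h$ have density $1+n^{-1/2}h$ with respect to $P$.

**Assumption 1.** There is a mean-zero $\phi\in L_2(P)$ with $\sigma^2=\|\phi\|^2>0$ such that $n^{1/2}\{\tau(P_h)-\tau(P)\}\to\langle\phi,h\rangle$ for every score $h$.

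Thus the model is locally nonparametric, and $\sigma^2$ is the efficiency bound from the internal data alone.

**Definition 1.** Let $T_n$ be any measurable function of the internal data and the published summary. It is *regular at $P$* if, when both samples are drawn from $P_h$, the quantity $n^{1/2}\{T_n-\tau(P_h)\}$ has a limit law that is the same for all scores $h$.

Suppose the summary is a regular asymptotically linear estimator of a vector $\beta(P)$, with asymptotic variance $\Sigma_1$. Let $\eta$ be the efficient influence function of $\beta$. Assuming only that the two populations share $\beta$, Hu et al. (2022) obtained the bound
$$
\sigma^2-E(\phi\eta^{\rm T})\{E(\eta\eta^{\rm T})+\Sigma_1/\rho\}^{-1}E(\eta\phi). \tag{1}
$$
It is attained at every $\rho$. The next example shows what goes wrong for a curve.

**Example 1.** Let $Z=(D,X,Y)$, and let $\tau$ be the average effect of a binary treatment $D$ on $Y$, under ignorability and overlap. Then $\phi$ is the augmented inverse probability weighted influence function. The external study publishes a Nadaraya–Watson estimate of $f(x)=E(Y\mid X=x)$, where $X\in\mathbb R^d$. The value $f(x)$ has no influence function. At the usual bandwidth the bias is of order $m^{-2/(4+d)}$, and it is larger still if $f$ is rough. So even weighted integrals of the curve generally violate the assumptions behind (1).

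## 3 Semiparametric Theory for Fusion of Individual Data and Trained Models

### 3.1 Assumptions and Stable Learners

Let $\mathbb H$ be a separable Hilbert space with orthonormal basis $e_1,e_2,\dots$. A *learner* is a sequence of symmetric measurable maps $A_r$ from samples of size $r$ to $\mathbb H$, with $\sup\|A_r\|$ bounded by a polynomial in $r$. The internal investigator knows the learner and can run it. The external study publishes
$$
\tilde\beta=A_m(W_1,\dots,W_m)+\delta m^{-1/2}\xi . \tag{2}
$$
Here $\xi$ is independent white noise, so each coefficient receives an independent $N(0,\delta^2/m)$ error.

The influence of an observation $z$, given the others, is
$$
\eta_r(z)=r\Big\{A_r(z,W_2,\dots,W_r)-\int A_r(z',W_2,\dots,W_r)\,dP(z')\Big\}.
$$
It defines a random operator $L_rh=\int\eta_rh\,dP$ from $L_2(P)$ to $\mathbb H$, with adjoint $L_r^*g=\langle g,\eta_r(\cdot)\rangle$.

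**Definition 2.** A learner is *stable at $P$*, with *influence operator* $L$, if the following hold as $r\to\infty$.

1. There are $C$ and $k_r=o(r)$ such that $\|L_r\|\le C$ and $\sup_z\|\eta_r(z)\|^2\le k_r$, outside an event whose probability is $O(r^{-a})$ for every $a$.
2. For every $h\in L_2(P)$ and $g\in\mathbb H$, we have $L_rh\to Lh$ and $L_r^*g\to L^*g$ in probability, where $L$ is a nonrandom bounded operator.

**Assumption 2.** The external learner is stable at $P$.

The number $k_r$ plays the role of an effective dimension, and it may be almost as large as the sample size. Definition 2 says nothing about $E(A_r)$. The learner need not be consistent for anything, and its bias may be of any order.

**Remark 1.** A lower bound in terms of $L$ requires some limit on precision. If $\delta=0$, a learner can record its whole sample in the remote digits of one coefficient without changing $L$. The noise in (2) is the Gaussian privacy mechanism. When the bound on $\eta_m$ holds for all samples, (2) is $\mu$-Gaussian differentially private with $\mu=2(k_m/m)^{1/2}/\delta\to0$ (Dong et al., 2022). The constant $\delta$ may be arbitrarily small, and Remark 2 covers estimation when $\delta=0$.

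### 3.2 The Efficiency Bound

For $\delta>0$, define the operators $\Sigma=LL^*+\delta^2$ and $\Omega=LL^*+\Sigma/\rho$ on $\mathbb H$. Put
$$
g_*=\Omega^{-1}L\phi,\qquad B=\sigma^2-\langle L\phi,\Omega^{-1}L\phi\rangle. \tag{3}
$$

**Theorem 1 (Convolution theorem).** *Under Assumptions 1 and 2 with $\delta>0$, the limit law of every estimator that is regular at $P$ is the convolution of $N(0,B)$ with some probability law.*

The estimator need not be linear or continuous in $\tilde\beta$, and it may use all coefficients at once. Formula (3) has the form of (1), but it is not a limit of that result. The nonlinear part of a fitted curve can be much larger in norm than the noise, and one must show that it carries no further information.

There is a strict gain exactly when $L\phi\ne0$. Let $\Pi$ be the projection onto the closure of the range of $L^*$. By the spectral theorem,
$$
B\downarrow\sigma^2-\frac{\rho}{1+\rho}\|\Pi\phi\|^2\qquad\text{as }\delta\downarrow0. \tag{4}
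$$
If $\Pi\phi=\phi$, this limit is $\sigma^2/(1+\rho)$, which is the bound for the pooled individual data.

### 3.3 An Efficient Data-fused Estimator

**Assumption 3.** There is an internal estimator $\hat\tau^{\rm I}=\tau+\mathbb P_n\phi+o_P(n^{-1/2})$. There is also an estimator $\hat\phi$ with $\|\hat\phi-\phi\|\to0$ in probability as its sample size grows.

Set aside two pilot samples of size $n_0$ from the internal data, where $n_0\to\infty$ and $n_0=o(n)$. Compute $\hat\phi$ from the first. Divide the second into blocks of size $r=\lceil\log n_0\rceil$, and compute $r^{1/2}A_r$ and $r^{1/2}\mathbb P_r\hat\phi$ on each block. Across blocks, let $\hat\Gamma$ be the sample covariance operator of the first quantity, and let $\hat c$ be its sample covariance with the second. Put
$$
\hat g=\{(1+n/m)\hat\Gamma+(n/m)\delta^2\}^{-1}\hat c .
$$
From the remaining $n'=n-2n_0$ observations, compute a statistic $\bar\beta$ that imitates the external fit. The data-fused estimator is
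$$
\hat\tau=\hat\tau^{\rm I}+\langle\hat g,\tilde\beta-\bar\beta\rangle. \tag{5}
$$

Call an $\mathbb H$-valued statistic $R$ of $r$ observations *$L$-linear* if, for every $g\in\mathbb H$,
$$
r\,{\rm var}\langle g,R\rangle\le C\|g\|^2,\qquad r\,{\rm var}\{\langle g,R\rangle-\mathbb P_rL^*g\}\to0,
$$
with $C$ not depending on $g$. Stable learners are $L$-linear by Lemma 2 below. By Jensen's inequality, so is the average of an $L$-linear statistic over all subsamples of a size proportional to the full sample. So is any affine combination of finitely many such averages with bounded weights.

**Theorem 2.** *Suppose Assumptions 1–3 hold, $\delta>0$, the statistic $\bar\beta$ is $L$-linear, and*
$$
\|E(\bar\beta)-E(A_m)\|=o(m^{-1/2}). \tag{6}
$$
*Then $\hat\tau$ is regular at $P$ and $n^{1/2}(\hat\tau-\tau)\to N(0,B)$. The sample variance of $\hat\phi$ over the $n'$ observations, minus $\langle\hat c,\hat g\rangle$, is consistent for $B$.*

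Condition (6) asks only that $\bar\beta$ have the same bias as the external fit. Retraining at the same sample size ensures this exactly.

**Corollary 1.** *Under Assumptions 1–3 with $\delta>0$, the bound $B$ is attained in each of the following cases.*

1. *The difference $n-m$ tends to infinity, as it does when $\rho<1$. Choose $2n_0\le n-m$, and let $\bar\beta$ be the average of $A_m$ over all subsets of size $m$ of the $n'$ observations.*
2. *The ratio $\rho$ is arbitrary, and the external study replaces $A_m$ in (2) by the average of $A_{m/J}$ over $J$ disjoint folds, for a fixed integer $J>\rho$. Theorem 1 then holds with the same $B$. Let $\bar\beta$ be the average of $A_{m/J}$ over all subsets of size $m/J$.*

The estimator does not depend on $P$. It is efficient at every $P$ that satisfies the assumptions, without knowledge of $L$ or of any rate.

**Remark 2.** It suffices to average over $N\to\infty$ random subsets, since the Monte Carlo variance in (5) is $O_P\{1/(mN)\}$. If the model is published without noise, use any $\delta>0$ in $\hat g$. The proof of Theorem 2 then gives a regular, asymptotically normal estimator whose variance is at most (3), and hence at most (4) plus any prescribed tolerance.

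## 4 An Efficiency Paradox for Large External Studies

### 4.1 Stable Learners That Yield No Gain

The bound $B$ does not increase with $\rho$, so one might expect the restriction in Corollary 1(1) to be removable. It is not. Let each observation contain, besides $Z$, a variable $V\in\{0,1\}^{\mathbb N}$, such as the binary digits of one further covariate.

**Theorem 3.** *Let $\delta>0$ and $0<a_m\to\infty$. Let $\kappa_m\le m$ be positive integers with $\kappa_m/m^{1/2}\to\infty$. For every learner $A$ that uses only $Z$, there are a learner $A'$ and a prior $\lambda$ on the law $Q$ of $V$ with the following properties.*

1. *For every sample, $\|A'_m-A_m\|\le a_mm^{-1/2}$.*
2. *At every joint law of $(Z,V)$ at which $A$ is stable, $A'$ is stable with the same influence operator.*
3. *Suppose $n\le m-\kappa_m$. Let $A$ be stable at the law $P$ of $Z$, and let $\tau$ be any functional of that law satisfying Assumption 1. Suppose an estimator based on the internal data and the release (2) of $A'$ is regular at $P\times Q$ for $\lambda$-almost every $Q$. Then, for $\lambda$-almost every $Q$, its limit law has second moment at least $\sigma^2$.*

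The sequence $a_m$ may grow arbitrarily slowly. So if $A$ converges at a nonparametric rate, $A'$ can be chosen with the same asymptotic risk. Take $\kappa_m=\lceil m^{2/3}\rceil$. Then the one learner $A'$ gives the full gain $\sigma^2-B$ for every $\rho<1$, and no gain for any $\rho>1$. This paradox differs from that of Zhang et al. (2020), because no better estimator can remove it. The bias of $A'$ depends on a feature of the population that $m$ observations reveal and $n$ observations do not.

### 4.2 Published Signs

The learner in Theorem 3 is built for the purpose. We now show that the same phenomenon occurs for a summary in common use.

Consider $k$ strata with effects $\theta_i\in[-b,b]$, measured in units of the internal standard error. The internal study gives independent estimates $Z_i\sim N(\theta_i,1)$. The external study has independent estimates distributed as $N(\theta_i,1/\rho)$ and publishes only their signs $S_i$. This is a plug-in treatment rule or classifier. It is unstable, so it lies outside Section 3. For $\bar\theta=k^{-1}\sum_i\theta_i$, define
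$$
R_k=\inf_T\ \sup_{\theta\in[-b,b]^k}k\,E_\theta(T-\bar\theta)^2 ,
$$
where $T$ ranges over all functions of the $Z_i$ and $S_i$. The internal mean shows that $R_k\le1$.

**Theorem 4.** *Let $0<b<\infty$. If $\rho<2$, then $\sup_kR_k<1$. If $\rho\ge2$, then $R_k\to1$ as $k\to\infty$.*

Each sign has positive Fisher information at every $\theta_i$, equal to $2\rho/\pi$ at zero. The Cramér–Rao bound therefore predicts a gain at every $\rho$. The constant 2 comes from the uncertainty principle of Hardy (1933).

## 5 Applications

For the following learners, (6) can be met at every $\rho$ without averaging over folds.

### 5.1 Densities and Regression Curves

Let a component $X\in\mathbb R^d$ of $Z$ have a bounded density $p$, and let $\psi(Z)$ be a bounded vector. Let $K$ be a bounded kernel with compact support and integral one, and put $K_b(x)=b^{-d}K(x/b)$. For a bounded measurable set $\mathcal X$, take $\mathbb H=L_2(\mathcal X)$ and
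$$
A_r(x)=F\{\hat M(x)\},\qquad \hat M(x)=\mathbb P_r\{K_{b_r}(x-X)\psi(Z)\}.
$$
Write $M(x)=p(x)E(\psi\mid X=x)$.

**Proposition 1.** *Let $F$ be Lipschitz, and continuously differentiable near $M(x)$ for almost every $x\in\mathcal X$. If $b_r\to0$ and $rb_r^d\to\infty$, then the learner is stable, and for mean-zero $h$,*
$$
Lh(x)=p(x)\,\nabla F\{M(x)\}^{\rm T}E(\psi h\mid X=x).
$$
*Suppose also that $F$ has bounded derivatives of orders $1,\dots,s$ for some $s\ge2$, and that $(mb_m^d)^s/m\to\infty$. Then an $L$-linear $\bar\beta$ satisfying (6) exists for every $\rho$.*

No smoothness of $p$ or $M$ is required. If all derivatives of $F$ are bounded, every bandwidth $b_m\to0$ with $b_m^{-d}\le m^{1-\epsilon}$ for some $\epsilon>0$ is covered. In particular, the external study need not undersmooth.

Taking $\psi=1$ and $F(u)=u$ gives the kernel density estimator. If $\mathcal X$ contains the support of $X$, then (4) equals the pooled bound for every functional of the law of $X$.

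**Example 2 (Continuation of Example 1).** Let $Y$ be bounded, and let $p$ be bounded away from zero on the support $\mathcal X$ of $X$. Take $\psi=(1,Y)$. Let $F$ be smooth with compact support, and equal to $u_2/u_1$ near the range of $M$. Then $Lh(x)={\rm cov}(h,Y\mid X=x)$. With $c(x)={\rm cov}(\phi,Y\mid X=x)$ and $v(x)={\rm var}(Y\mid X=x)>0$,
$$
B=\sigma^2-\int_{\mathcal X}\frac{\rho\,c(x)^2}{(1+\rho)v(x)/p(x)+\delta^2}\,dx .
$$
As $\delta\downarrow0$, this tends to $\sigma^2-\rho(1+\rho)^{-1}E\{c(X)^2/v(X)\}$. That is the value, at equal populations, of the bound of Xu et al. (2026, Theorem 3.1) for external *individual* data that share the regression function. The biased curve alone delivers this gain.

### 5.2 Neural Networks

We use the mean-field parametrization of Nguyen and Pham (2023), in which all layers learn features. Let $Z=(X,Y)$ with $\|X\|\le1$ and $Y\in\{0,1\}$. The units of layer $l\le q$ are indexed by a probability space with measure $\nu_l$, finite or infinite. Put
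$$
H_1(x,u)=\tanh\{w_1(u)^{\rm T}x\},\qquad H_l(x,u)=\tanh\int w_l(u,u')H_{l-1}(x,u')\,d\nu_{l-1}(u'),
$$
and $f_w(x)=\int w_{q+1}(u)H_q(x,u)\,d\nu_q(u)$.

Start from fixed bounded weights. Run gradient descent on the empirical logistic loss, with gradients taken in $L_2$ of the measures $\nu_l$ and with step sizes $\gamma_t\ge0$ summing to at most $t_{\max}$. The output is $f_w$, viewed as an element of $L_2$ of the unit ball.

**Proposition 2.** *This learner is stable at every $P$. The network trained on the $n'$ internal observations is an $L$-linear statistic satisfying (6), for every $\rho$. The constants in Definition 2(1) depend on the depth, $t_{\max}$ and the bound on the initial weights, but not on the widths or the number of steps.*

Training need not approach a minimum of the loss, and the network need not approximate the regression function.

## 6 Discussion

For trained models, the amount of information and its recoverability are separate questions. Stability settles the first. The second depends on whether the internal study can reproduce the bias of the external fit. A study that wants its model to be reusable can secure this by publishing its training code and averaging over folds smaller than the intended internal samples.

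Our results have limits. Retraining requires a common population, which is stronger than the transportability assumption of Hu et al. (2022). We treat locally nonparametric models, and networks trained for a bounded time. The case $n-m=O(m^{1/2})$ is settled only when $n-m\to\infty$. The pilot block size was chosen to avoid rate conditions, and we have not studied finite-sample performance.

## Supplementary Material

### S1 Proofs of Theorems

We use the convolution theorem of Hájek (1970) in the following form. Let a sequence of experiments indexed by $t\in\mathbb R$ be locally asymptotically normal with information $\mathcal I>0$. If $U_n-ct$ converges under every $t$ to the same law, then that law has $N(0,c^2/\mathcal I)$ as a convolution factor.

The first lemma shows that a perturbation of the external population can be exchanged for a shift of the noise. Its proof is a Lindeberg replacement argument in total variation.

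**Lemma 1.** *Let Assumption 2 hold with $\delta>0$, and let $h_1,h_2$ be scores. The total variation distance between the law of $\tilde\beta$ under $P_{h_1+h_2}$ and the law of $\tilde\beta+n^{-1/2}Lh_2$ under $P_{h_1}$ tends to zero.*

*Proof.* For $0\le j\le m$, draw the first $j$ observations from $P_{h_1+h_2}$ and the others from $P_{h_1}$, and add $(1-j/m)n^{-1/2}Lh_2$ to the summary. It suffices to show that laws $j-1$ and $j$ are at distance $o(1/m)$, uniformly in $j$.

Condition on all external observations except the $j$th. Put
$$
\Delta(z)=\frac{\eta_m(z)}{\delta m^{1/2}},\qquad v=\frac{Lh_2}{\delta(mn)^{1/2}} .
$$
After a common translation and scaling, we must compare $\Delta(W)+\xi$, with $W\sim P_{h_1+h_2}$, and $\Delta(W)+v+\xi$, with $W\sim P_{h_1}$.

The density of $a+\xi$ with respect to the law of $\xi$ is
$$
\exp(\langle a,\xi\rangle-\|a\|^2/2)=1+\langle a,\xi\rangle+R_a ,
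$$
where $E(R_aR_{a'})=e^{\langle a,a'\rangle}-1-\langle a,a'\rangle$. The difference of the two densities is therefore
$$
\frac{\langle L_mh_2-Lh_2,\xi\rangle}{\delta(mn)^{1/2}}
+n^{-1/2}\int R_{\Delta}h_2\,dP-\int(R_{\Delta+v}-R_\Delta)\,dP_{h_1}. \tag{S1}
$$

We bound each term in $L_2$ of the law of $\xi$, on the event where the bounds in Definition 2(1) hold. On that event $\|\Delta\|^2\le\mu^2:=k_m/(\delta^2m)\to0$. Also $\|v\|=O(1/m)$.

The first term has norm at most $Cm^{-1}\|L_mh_2-Lh_2\|$.

For the second term, use $0\le e^x-1-x\le x^2$ for $|x|\le1$. Its squared norm is at most
$$
\frac Cn\iint\langle\Delta(z),\Delta(z')\rangle^2dP(z)\,dP(z')
=\frac{C}{n\delta^2m}\int\|L_m^*\Delta(z)\|^2dP(z)=O(\mu^2/m^2).
$$

For the third term, expanding the exponential gives
$$
E(R_{a+v}-R_a)^2=\sum_{i\ge2}\frac{\|(a+v)^{\otimes i}-a^{\otimes i}\|^2}{i!}
\le\|v\|^2\sum_{i\ge2}\frac{i^2(\|a\|+\|v\|)^{2i-2}}{i!}.
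$$
So its norm is $o(1/m)$.

The conditional distance is thus at most $Cm^{-1}\{\|L_mh_2-Lh_2\|+o(1)\}$ on this event, and at most one off it. The conditioning variables have a density with respect to $P^{m-1}$ whose second moment is at most $(1+C/n)^m=O(1)$. The Cauchy–Schwarz inequality, Definition 2 and bounded convergence now give $o(1/m)$, uniformly in $j$. ∎

*Proof of Theorem 1.* Fix scores $h\neq0$ and $h_1$. Consider the experiment, indexed by $t$, in which one observes
$$
Z_i\sim P_{th},\qquad W_j\sim P_{th_1},\qquad \xi'=\xi+t(m/n)^{1/2}L(h-h_1)/\delta .
$$
It is locally asymptotically normal with information
$$
\mathcal I=\|h\|^2+\rho\|h_1\|^2+\rho\|L(h-h_1)\|^2/\delta^2 .
$$
Apply the regular estimator $T_n$ to the $Z_i$ and to $A_m(W_1,\dots,W_m)+\delta m^{-1/2}\xi'$. By Lemma 1, its law is within $o(1)$ of the law of $T_n$ under $P_{th}$. Hence $n^{1/2}(T_n-\tau)-t\langle\phi,h\rangle$ has the same limit law $\mathcal L$ for every $t$. It follows that $\mathcal L$ has $N(0,\langle\phi,h\rangle^2/\mathcal I)$ as a factor.

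Now let $h$ tend to $\phi-L^*g_*$ and $h_1$ tend to $L^*g_*/\rho$ in $L_2(P)$. Both limits have mean zero. At these limits, $\Omega g_*=L\phi$ gives $L(h-h_1)=\delta^2g_*/\rho$. Therefore $\langle\phi,h\rangle=B$ and
$$
\mathcal I=\|\phi-L^*g_*\|^2+\rho^{-1}\big(\|L^*g_*\|^2+\delta^2\|g_*\|^2\big)=B>0. \tag{S2}
$$
So $\mathcal L$ has Gaussian factors whose variances tend to $B$. The characteristic functions of the complementary factors converge to a continuous function, and Lévy's continuity theorem completes the proof. ∎

**Lemma 2.** *A stable learner is $L$-linear. Moreover, $r\,{\rm cov}(A_r,\mathbb P_rh)=E(L_r)h$ for every $h\in L_2(P)$, and $r\,{\rm cov}(A_r)g\to LL^*g$ for every $g\in\mathbb H$.*

*Proof.* Since $A_r$ is polynomially bounded, the exceptional event in Definition 2(1) contributes $o(1)$ to every moment of $\|L_r\|$. Thus $E\|L_r\|^2\le C$, and the convergences in Definition 2(2) hold in mean square.

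Put $\varepsilon_g=\langle g,A_r\rangle-\mathbb P_rL^*g$. The inequality of Efron and Stein (1981) gives
$$
r\,{\rm var}\langle g,A_r\rangle\le E\|L_r^*g\|^2\le C\|g\|^2,\qquad
r\,{\rm var}(\varepsilon_g)\le E\|L_r^*g-L^*g\|^2\to0 .
$$
By symmetry, $r\,{\rm cov}(A_r,\mathbb P_rh)=r\,{\rm cov}\{A_r,h(W_1)\}=E(L_r)h$. Hence
$$
r\,{\rm cov}(A_r)g=E(L_r)L^*g+r\,{\rm cov}(A_r,\varepsilon_g).
$$
The first term tends to $LL^*g$. The second has norm at most $C\{r\,{\rm var}(\varepsilon_g)\}^{1/2}\to0$. ∎

*Proof of Theorem 2.* The number of pilot blocks grows faster than every power of $r$, and $A_r$ is polynomially bounded. Chebyshev's inequality, applied conditionally on $\hat\phi$, shows that $\hat\Gamma-r\,{\rm cov}(A_r)\to0$ in Hilbert–Schmidt norm and that $\hat c-E(L_r)\hat\phi\to0$, both in probability. By Lemma 2 and Assumption 3, $\hat\Gamma g_*\to LL^*g_*$ and $\hat c\to L\phi$.

Let $\hat\Omega$ be the operator inverted in the definition of $\hat g$. Then $\|\hat\Omega^{-1}\|\le m/(n\delta^2)$, so
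$$
\hat g-g_*=\hat\Omega^{-1}(\hat c-\hat\Omega g_*)\to0
$$
in probability. This also proves that the variance estimator is consistent.

The pilot samples are independent of $(\tilde\beta,\bar\beta)$. By (6) and $L$-linearity, the conditional second moment of $\langle\hat g-g_*,\tilde\beta-\bar\beta\rangle$ given the pilots is at most $C\|\hat g-g_*\|^2/m$. So we may replace $\hat g$ by $g_*$ in (5). Using (6), $L$-linearity and $n_0=o(n)$ once more,
$$
\hat\tau-\tau=\frac1n\sum_{i=1}^n(\phi-L^*g_*)(Z_i)+\frac1m\sum_{j=1}^m(L^*g_*)(W_j)+\frac{\delta\langle g_*,\xi\rangle}{m^{1/2}}+o_P(n^{-1/2}).
$$
The asymptotic variance is the expression in (S2), which equals $B$.

Under $P_h$, Le Cam's third lemma shifts the limit of $n^{1/2}(\hat\tau-\tau)$ by $\langle\phi-L^*g_*,h\rangle+\langle L^*g_*,h\rangle=\langle\phi,h\rangle$. This is the shift of the parameter, so $\hat\tau$ is regular. ∎

*Proof of Corollary 1.* In both cases $\bar\beta$ is $L$-linear and has exactly the mean of the external fit.

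In the second case, the influence of an observation on the fold average is $\eta_{m/J}$, computed within its own fold. Step $j$ in the proof of Lemma 1 uses only the influence of the $j$th observation, so Lemma 1 and Theorem 1 hold unchanged. The fold average is $L$-linear, which is all that the proof of Theorem 2 requires of the external fit. ∎

*Proof of Theorem 3.*

**Construction.** By decreasing $a_m$, we may assume that $a_m\le m$ and $a_mm^{1/2}/\kappa_m\to0$. Let $q_m=\min(\lceil a_m^{1/2}\rceil,\dim\mathbb H)$, and consider the cube
$$
\Big\{\sum_{l\le q_m}u_le_l:\ |u_l|\le a_mq_m^{-1/2}\Big\}.
$$
Divide it into $2^{mq_m}$ congruent subcubes. Let $\zeta$ be a bijection from the field $\mathbb F_m$ with $2^{mq_m}$ elements to their midpoints. Split the digits of $V$ into disjoint blocks $V^{(m)}\in\mathbb F_m^2$, one for each $m$.

Take a sample of size $m$ and a polynomial $p$ over $\mathbb F_m$ of degree at most $m-\kappa_m$. Let $N_p$ be the number of distinct sample values of $V^{(m)}$ on the graph of $p$. Define
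$$
U_m=\sum_p\zeta\{p(0)\}\Big\{1-\frac{2(m-N_p)}{\kappa_m}\Big\}_+,\qquad A'_m=A_m+m^{-1/2}U_m .
$$
Two distinct graphs share at most $m-\kappa_m$ points, so $N_p+N_{p'}\le2m-\kappa_m$. Hence at most one term of $U_m$ is nonzero, and $\|U_m\|\le a_m$. This proves property 1.

Replacing one observation changes each $N_p$ by at most one, and so changes $U_m$ by at most $4a_m/\kappa_m$. The influences of $A'_m$ and $A_m$ therefore differ by at most $4a_mm^{1/2}/\kappa_m\to0$, uniformly over samples and laws. This proves property 2.

**The prior.** Under $\lambda$, draw independent uniform polynomials $p_m$ of degree at most $m-\kappa_m$. Given them, let the blocks be independent under $Q$, with $V^{(m)}=(x,p_m(x))$ and $x$ uniform on $\mathbb F_m\setminus\{0\}$.

With probability tending to one, the $m$ external values of $x$ are distinct, and then $U_m=\zeta_m:=\zeta\{p_m(0)\}$. The internal sample reveals $p_m$ at no more than $n\le m-\kappa_m$ nonzero points. By Lagrange interpolation, these values are independent of $p_m(0)$. So, after averaging over $\lambda$, the vector $\zeta_m$ is uniform on the midpoints. It is independent of the internal data and of the $Z$-components of the external data.

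**The summary carries no information.** Fix a score $h\ne0$ of $Z$, and let $Z\sim P_{th}$. By Lemma 1 with $h_1=0$, the published summary may be replaced, with total variation error $o(1)$, by
$$
A_m^0+m^{-1/2}(\delta\xi+\zeta_m+w),\qquad w=t(m/n)^{1/2}Lh,
$$
where $A_m^0$ is an independent fit to a sample from $P$.

We now remove $w$ in three steps.

- Replacing $\zeta_m$ by a uniform point of the cube moves it by at most $a_m2^{-m}$. Because of the noise, this costs at most $a_m2^{-m}/\delta$ in total variation.
- Shifting this uniform point by the first $q_m$ coordinates of $w$ costs at most $q_m\|w\|/(2a_m)\to0$.
- The other coordinates of $w$ have norm tending to zero, so the noise absorbs them at cost $o(1)$.

Thus the averaged experiment is within $o(1)$ in total variation of one that consists of $Z_1,\dots,Z_n\sim P_{th}$ and an independent variable whose law is free of $t$.

**Conclusion.** Let $\mathcal L_Q$ be the limit law of the estimator at $P\times Q$. By dominated convergence, the estimator is regular in the averaged experiment, with limit $\int\mathcal L_Q\,d\lambda$. This limit therefore has the factor $N(0,\langle\phi,h\rangle^2/\|h\|^2)$. Letting $h\to\phi$, it has the factor $N(0,\sigma^2)$.

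The same argument applies after conditioning $\lambda$ on any event $\mathcal E$ of positive probability that involves finitely many of the $p_m$. For $\ell(x)=\min(x^2,c)$ with $c>0$, Anderson's lemma gives
$$
\int_{\mathcal E}\int\ell\,d\mathcal L_Q\,d\lambda\ge\lambda(\mathcal E)\int\ell\,dN(0,\sigma^2).
$$
These events form a generating algebra, so the inequality holds for all measurable $\mathcal E$. Hence $\int\ell\,d\mathcal L_Q\ge\int\ell\,dN(0,\sigma^2)$ for almost every $Q$. Letting $c\to\infty$ through the integers proves property 3. ∎

For Theorem 4 we use the following form of the uncertainty principle (Bonami et al., 2003, Theorem 1.1). Let $u\in L_2(\mathbb R)$ and $\hat u(y)=\int u(z)e^{iyz}dz$. If, for some $N\ge0$,
$$
\iint\frac{|u(z)||\hat u(y)|e^{|zy|}}{(1+|z|+|y|)^N}\,dz\,dy<\infty, \tag{S3}
$$
then $u$ is a polynomial times $e^{-\alpha z^2}$ for some $\alpha>0$.

*Proof of Theorem 4.*

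**The case $\rho<2$.** For $|\gamma|<1/2$, put $G_\gamma(z)=(1+2\gamma)^{-1/2}\exp\{\gamma z^2/(1+2\gamma)\}$. Gaussian integration gives
$$
E_\theta G_\gamma(Z)=e^{\gamma\theta^2},\qquad E_\theta\{ZG_\gamma(Z)\}=(1+2\gamma)\theta e^{\gamma\theta^2}.
$$
Since $\gamma/(1+2\gamma)<1/4$, both variables have second moments that are locally bounded in $(\gamma,\theta)$. Also
$$
\mu(\theta):=E_\theta(S)=(2/\pi)^{1/2}\int_0^{\sqrt\rho}\theta e^{-s^2\theta^2/2}\,ds .
$$

Choose $c$ with $(\rho-1)/2<c<1/2$, which is possible because $\rho<2$. Then $\gamma(s)=c-s^2/2$ lies in a compact subset of $(-1/2,1/2)$ for $0\le s\le\sqrt\rho$. Define
$$
\chi(Z,S)=S\,G_c(Z)-(2/\pi)^{1/2}\int_0^{\sqrt\rho}\frac{Z\,G_{\gamma(s)}(Z)}{1+2\gamma(s)}\,ds .
$$
If $Z$ has parameter $\theta$ and $S$ has parameter $\theta'$, then $E(\chi)=e^{c\theta^2}\{\mu(\theta')-\mu(\theta)\}$. Setting $\theta'=\theta$ gives $E_\theta(\chi)=0$. Differentiating in $\theta$ first gives
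$$
{\rm cov}_\theta(Z,\chi)=-e^{c\theta^2}\mu'(\theta)<0 .
$$
On $[-b,b]$, this covariance is bounded away from zero and ${\rm var}_\theta(\chi)$ is bounded. So for a small $\epsilon>0$, the estimator $k^{-1}\sum_i\{Z_i+\epsilon\chi(Z_i,S_i)\}$ is unbiased and has variance at most $(1-\epsilon')/k$, with $\epsilon'>0$ not depending on $k$.

**The case $\rho\ge2$.** Draw the $\theta_i$ independently from the uniform law $\Lambda$ on $[-b',b']$, where $0<b'\le b$. For bounded $w$ with $\Lambda$-mean zero, the path $(1+tw)\Lambda$ has score $E\{w(\theta)\mid Z,S\}$. We claim that these scores are dense among the mean-zero square-integrable functions of $(Z,S)$.

Let such a function, equal to $a_\pm(Z)$ on $S=\pm1$, be orthogonal to all the scores. Then its conditional mean given $\theta$ vanishes almost everywhere on $[-b',b']$. By Jensen's inequality, the density of $(Z,S)$ is at least a constant multiple of $\Phi'(z)$, so $\int a_\pm^2\Phi'<\infty$. The functions $F_\pm(\theta)=\int a_\pm(z)\Phi'(z-\theta)\,dz$ are therefore entire, and $|F_\pm(iy)|\le Ce^{y^2/2}$. By analytic continuation,
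$$
\{F_+(\theta)-F_-(\theta)\}\,\Phi(\sqrt\rho\,\theta)=-F_-(\theta)\qquad(\theta\in\mathbb C). \tag{S4}
$$

For real $x$, we have $\Phi(ix)=1/2+i(2\pi)^{-1/2}\int_0^xe^{s^2/2}ds$. Hence $|\Phi(ix)|\ge C^{-1}e^{x^2/2}/(1+|x|)$. Put $u=(a_+-a_-)\Phi'$. Then $\hat u(y)=e^{-y^2/2}(F_+-F_-)(iy)$, and (S4) gives
$$
|\hat u(y)|\le C(1+|y|)e^{-\rho y^2/2}\le C(1+|y|)e^{-y^2}. \tag{S5}
$$
Moreover, $u(z)e^{z^2/4}$ is square integrable, and $|zy|\le z^2/4+y^2$. So (S3) holds with $N=4$, and $u$ is a polynomial times $e^{-\alpha z^2}$.

If $u\ne0$, square integrability of $u(z)e^{z^2/4}$ forces $\alpha>1/4$. Then $\hat u$ is a nonzero polynomial times $e^{-y^2/(4\alpha)}$, which contradicts (S5). Thus $u=0$. Now (S4) gives $F_+=F_-=0$, and so $a_+=a_-=0$. This proves the claim.

Along a path with score $s$, the mean $\theta_t$ of $(1+tw)\Lambda$ has derivative $E(Zs)$. By the claim, $\{E(Zs)\}^2/E(s^2)$ can be made arbitrarily close to $E(Z^2)\ge1$. The local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11) then shows that, for any sequence of estimators, the supremum over paths of $kE(T-\theta_t)^2$ has lower limit at least one.

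Finally, $kE(\bar\theta-\theta_t)^2\le b'^2$. The triangle inequality gives $\liminf R_k^{1/2}\ge1-b'$, and we let $b'\downarrow0$. ∎

### S2 Proofs of Propositions

*Proof of Proposition 1.* Write $b=b_r$, and let $\hat M_-$ be $\hat M$ with its first summand deleted. For an observation $z$ with covariate $x_z$, the influence $\eta_r(z)$ is the centered version of
$$
r\big[F\{\hat M_-(x)+r^{-1}K_b(x-x_z)\psi(z)\}-F\{\hat M_-(x)\}\big]. \tag{S6}
$$
This is bounded by $C|K_b(x-x_z)|$. Hence $\|\eta_r\|^2\le Cb^{-d}=o(r)$. Young's convolution inequality and the boundedness of $p$ give $\|L_r\|\le C$.

At each Lebesgue point of $M$, we have $\hat M_-(x)\to M(x)$ in probability, since its variance is $O\{1/(rb^d)\}$. The increment in (S6) is also $O\{1/(rb^d)\}$. So (S6) differs from $K_b(x-x_z)\nabla F\{M(x)\}^{\rm T}\psi(z)$ by at most $\varepsilon_r(x)|K_b(x-x_z)|$. Here $\varepsilon_r\le C$, and $\varepsilon_r(x)\to0$ in probability for almost every $x$.

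Let $L_r^0$ be the operator defined by the leading term. Convolution with $K_b$ converges strongly to the identity in $L_2$, so $L_r^0$ and its adjoint converge strongly to $L$ and $L^*$. For mean-zero $h$, put $\bar h=p\,E(|h|\mid X=\cdot)\in L_2$. Then
$$
\|(L_r-L_r^0)h\|\le\|\varepsilon_r\,(|K_b|*\bar h)\|,\qquad \|(L_r-L_r^0)^*g\|\le C\|\varepsilon_rg\| .
$$
Both tend to zero in probability by dominated convergence, because $|K_b|*\bar h$ converges in $L_2$. This proves stability.

For the second assertion we extrapolate in the sample size, as in jackknife bias reduction (see Koltchinskii and Li, 2023). Let $A_{r,m}$ be the smoother computed from $r$ observations with bandwidth $b_m$. When $r$ is proportional to $m$, the argument above and Lemma 2 show that it is $L$-linear.

Expand $F$ to order $s-1$ around $E\hat M(x)$, which does not depend on $r$. A central moment of order $j\geq2$ of a mean of $r$ independent copies is a polynomial in $1/r$ of degree at most $j-1$. By Rosenthal's inequality, the remainder has mean $O\{(rb_m^d)^{-s/2}\}$, uniformly in $x$. Thus $E(A_{r,m})$ is a polynomial in $1/r$ of degree at most $s-2$, up to an error $o(m^{-1/2})$.

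Take $r_l=\lfloor n'/l\rfloor$ for $l=1,\dots,s-1$. Let $\omega_l$ be the Lagrange weights that extrapolate from the nodes $1/r_l$ to $1/m$. They are bounded and sum to one. Let $\bar A_l$ be the average of $A_{r_l,m}$ over all subsets of size $r_l$. Then $\bar\beta=\sum_l\omega_l\bar A_l$ is $L$-linear and satisfies (6). ∎

*Proof of Proposition 2.* For a signed measure $Q$ of total variation norm less than 2, consider the recursion
$$
w_{t+1}=w_t+\gamma_t\int G(w_t,z)\,dQ(z),
$$
where $G$ is the negative gradient of the loss. Let $\mathcal A(Q)$ be the resulting output, so that $A_r=\mathcal A(\mathbb P_r)$.

The component of $G$ in each layer is bounded by the product of the supremum norms of the later layers. By induction from the output layer, all iterates stay in a ball whose radius depends only on the depth, $t_{\max}$ and the initial bound. The maps $G(\cdot,z)$ and $w\mapsto f_w$ are built from products, integrals against probability measures, and smooth scalar functions. So their derivatives in the supremum norm are bounded on this ball, uniformly in $z$ and in the widths.

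Differentiate the recursion in $Q$. Each derivative of $w_t$ satisfies a linear recursion with multiplier of norm at most $1+C\gamma_t$. The forcing term is $\gamma_t$ times a bounded expression in lower derivatives. By Gronwall's inequality, the first three derivatives of $\mathcal A$ are bounded in total variation norm.

Let $\mathcal B$ be any $\mathbb H$-valued functional with two bounded derivatives. Replace the point masses in $\mathbb P_r$ by $P$, one at a time, as in weak propagation of chaos (Chassagneux et al., 2022). At each step the first-order term has mean zero and the remainder is $O(r^{-2})$. Together with the Efron–Stein inequality, this gives
$$
\|E\mathcal B(\mathbb P_r)-\mathcal B(P)\|\le C/r,\qquad E\|\mathcal B(\mathbb P_r)-\mathcal B(P)\|^2\le C/r . \tag{S7}
$$

Let $1_z$ be the point mass at $z$, and put $\eta(z)=\mathcal A'(P)(1_z-P)$. Taylor's theorem gives $\eta_r(z)=\mathcal A'(\mathbb P_r)(1_z-P)+O(1/r)$, uniformly in $z$ and in the sample. So $\eta_r$ is uniformly bounded. Applying (S7) to $\mathcal B(Q)=\mathcal A'(Q)(1_z-P)$ gives $\sup_zE\|\eta_r(z)-\eta(z)\|^2=O(1/r)$. Hence the learner is stable, with $Lh=\int\eta h\,dP$.

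Finally, (S7) with $\mathcal B=\mathcal A$ gives $\|E(A_{n'})-E(A_m)\|=O(1/m)$, which implies (6). Lemma 2 shows that $A_{n'}$ is $L$-linear. ∎
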